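\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\title{Uniqueness of $A_\infty$-structures without vanishing Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\hh}{HH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{definition}
\newtheorem{ddd}{Definition}[section]
\newtheorem{ppp}[ddd]{Proposition}
\newtheorem{lem}[ddd]{Lemma}
\newtheorem{theorem}[ddd]{Theorem}
\newtheorem{ccc}[ddd]{Corollary}
\newtheorem*{rrr}{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition, over any commutative ring, for uniqueness of derived $A_\infty$-structures and for intrinsic formality. In particular, the Hochschild cohomology groups in the criteria of Kadeishvili and of Roitzheim and Whitehouse need not vanish: it is enough that their nonzero classes have nonzero Gerstenhaber square. We also extend the uniqueness theorem of Jasso and Muro from fields to rings. Finally, we realize every system of quadrics as the complete obstruction for an algebra of finite rank. Hence deciding intrinsic formality over $\mathbb{Q}$ is at least as hard as Hilbert's tenth problem over $\mathbb{Q}$.
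\end{abstract}

\maketitle

\section*{Introduction}

A graded algebra $H$ is called intrinsically formal if all differential graded algebras (dgas) with homology algebra $H$ are quasi-isomorphic. Over a field, Kadeishvili~\cite{Kad88} showed that this happens whenever the Hochschild cohomology groups $\hh^{w+2,-w}(H)$ vanish for all $w\ge1$.

Roitzheim and Whitehouse carried this criterion over to commutative ground rings, using the derived $A_\infty$-algebras of Sagave~\cite{Sag10}. Their main result~\cite[Theorem 3.7]{RW11} concerns a bidga $A$ with zero vertical differential and no $2$-torsion. It says that if $\hh^{w+2,-w}_{bidga}(A,A)=0$ for all $w\geq1$, then every derived $A_\infty$-structure extending that of $A$ is $E_2$-equivalent to the trivial one. They deduce a criterion for intrinsic formality~\cite[Theorem 4.4]{RW11}. The theory was later recast operadically in~\cite{LRW13}. Emprin~\cite{Emp26} has proved the vanishing criterion for algebras over operads and properads, assuming that the structure transfers to homology. Over a field, Jasso and Muro~\cite[Theorem B]{JM22} have a more general uniqueness theorem, which applies to dgas that are not formal. Each of these results is a sufficient condition which asks for cohomology groups to vanish.

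\medskip
Our main result, Theorem~\ref{th:main}, gives a condition that is both necessary and sufficient, with no hypothesis on the ground ring. Let $Z_w\subseteq\hh^{w+2,-w}$ be the set of classes that occur as the leading term of some structure. Let $B_w\subseteq Z_w$ be the set of those that occur for a structure equivalent to the trivial one. Uniqueness holds exactly when $Z_w=B_w$ for all $w$ and a convergence condition is met. We show that $w$ annihilates $B_w$ and that the Gerstenhaber square $\Sq$ vanishes on $Z_w$. So if $\hh^{w+2,-w}$ has no $w$-torsion, the exact condition is just $Z_w=0$ for all $w$. Over any ring, the hypothesis of Roitzheim and Whitehouse can be weakened to
\[
\Sq(x)\neq0\quad\text{for all nonzero }x\in\hh^{w+2,-w},\ w\ge1,
\]
and even classes that are cup squares may be exempted. The consequences for intrinsic formality are in Theorem~\ref{th:formality}. There we also identify what the vanishing hypothesis detects: it is equivalent to intrinsic formality after base change to the dual numbers.

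The exact criterion has a version for structures that are not trivial, Theorem~\ref{th:exact}. The same argument gives Theorem~\ref{th:massey}, which extends the theorem of Jasso and Muro to all commutative rings and to homology that need not be projective.

These improvements are strict. Given any quadratic map $q\colon k^m\to k^l$, Theorem~\ref{th:quadrics} constructs an algebra $H_q$, free of finite rank, such that the dgas with homology $H_q$ are classified by the zeros of $q$. It follows that the converse of Kadeishvili's theorem fails over every field. Combined with the recent negative solution of Hilbert's tenth problem over $\mathbb Q$~\cite{OAI26}, the construction also shows that no algorithm decides intrinsic formality of finite-dimensional graded $\mathbb Q$-algebras. So no exact criterion can be a finite test.

\medskip
Several of our tools are classical. Filtered models, and the description of homotopy types with given homology as orbits of twisting cochains, go back to Halperin and Stasheff~\cite{HS79} and Schlessinger and Stasheff~\cite{SS12}. Over a field of characteristic zero, the criterion $Z_w=0$ is what their deformation theory leads one to expect. The square as a first obstruction is due to Gerstenhaber~\cite{Ger64}, and rigid ungraded algebras with $\hh^2\ne0$ in positive characteristic were found by Gerstenhaber and Schack~\cite{GS86}. Our bound on $B_w$ is an integral form of the Euler derivation argument behind Kaledin classes~\cite{Kal07,Lun10,Emp24}.

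We leave one point open. The sets $B_w$ can be nonzero, but we do not know whether this can happen for an intrinsically formal algebra, nor whether the convergence condition is then redundant. Theorem~\ref{th:formality}(2) settles both questions under either of two hypotheses.

\medskip
Section~\ref{sec:review} sets up twisting cochains, in a form that covers both derived $A_\infty$-structures and free resolutions. Section~\ref{sec:unique} proves the uniqueness criteria, and Section~\ref{sec:formality} applies them to dgas. Section~\ref{sec:massey} treats dgas with a fixed universal Massey product. The algebras $H_q$ are constructed in Section~\ref{sec:quadrics}.

\section{A review of twisting cochains}\label{sec:review}

\subsection{Basic definitions}

Throughout, $k$ is an arbitrary commutative ring and algebras are unital. In an $(\mathbb N,\mathbb Z)$-bigraded module, an element of $A_i^j$ has horizontal degree $i$, vertical degree $j$ and total degree $j-i$. Signs are determined by total degree. After a change of signs, a derived $A_\infty$-structure, or $dA_\infty$-structure, is an $A_\infty$-structure on the total module whose operations do not raise horizontal degree; see~\cite{MM23}.

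We work in two settings at once. Each has a module $M$, a differential $d$ on $M$ that preserves vertical degree, and a class of operators on $M$ called \emph{cochains}.

\begin{description}
\item[(A)] Let $A$ be a bidga with $m_{01}=0$, $m_{11}=\partial$ and $m_{02}=\mu$. Let $M=\bigoplus_{n\geq1}(sA)^{\otimes n}$ be the tensor coalgebra, where $s$ lowers total degree by one and keeps vertical degree. Let $d$ be the coderivation given by $\partial+\mu$. A cochain is a coderivation whose components $A^{\otimes n}\to A$ do not raise horizontal degree and are normalized, i.e.~vanish if an argument is the unit.

\item[(E)] Let $H$ be a graded algebra and $\rho\colon(E,\partial)\to H$ a \emph{free resolution}. This means that $E=T(V)$ for a free bigraded module $V=\bigoplus_{i\ge0}V_i$, that $\partial$ is a square-zero derivation lowering horizontal degree by one and preserving vertical degree, and that $\rho$ identifies the homology of $E$ with $H$, placed in horizontal degree $0$. One constructs $E$ by successively killing cycles. Let $M=E$ and $d=\partial$. A cochain is a derivation of $E$.
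\end{description}

An operator has \emph{weight} $w$ if it lowers vertical degree by $w$. For $w\ge1$, let $\g^i_w$ be the module of cochains of total degree $i$ and weight $w$, and put
\[
\g^i=\prod_{w\ge1}\g^i_w,\qquad F^w\g^i=\prod_{j\ge w}\g^i_j.
\]
We write $x_w$ for the component of $x$ of weight $w$. On $M$, vertical degree minus total degree is nonnegative, and $\g^i_w$ lowers it by $w+i$. So these infinite sums are finite on each element of $M$.

\subsection{Hochschild cohomology and the gauge group}

The graded commutator and $D=[d,-]$ make $\g$ a differential graded Lie algebra. If $x\in\g^1$, then $x^2\in\g^2$. Let $\cH^i_w=H^i(\g_w,D)$. For $i\ge0$ we have
\[
\cH^i_w=\hh^{w+i+1,-w}.
\]
In setting (A) this is the group $\hh^{w+i+1,-w}_{bidga}(A,A)$ of~\cite{Sag10,RW11}. Indeed, $\g^i_w$ is the normalized part of the sum of the $C^{n,-w}_p(A,A)$ with $p\geq0$ and $p+n=w+i+1$.

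In setting (E), the Hochschild complex of the free algebra $E$ reduces to $E\to\Der(E,E)$, so we obtain $\hh^{w+i+1,-w}_{bidga}(E,E)$. Filtering by the horizontal degree of the generators shows that $\Der(E,E)\to\Der(E,H)$ is a quasi-isomorphism. So this group is the derived Hochschild (Shukla) cohomology of $H$, which we denote by $\hh^{w+i+1,-w}(H)$. We insist on free resolutions because for general resolutions the groups $\hh_{bidga}$ can depend on the choice~\cite[Remark 2.16]{Mur21}.

\begin{ddd}
A \emph{twisting cochain} is an element $a\in\g^1$ with $(d+a)^2=0$, i.e.~$Da+a^2=0$. We write $D_a=D+[a,-]$.
\end{ddd}

In setting (A), the twisting cochains are the strictly unital $dA_\infty$-structures with $m_{01}=0$, $m_{11}=\partial$ and $m_{02}=\mu$. If $a$ and $a+x$ are twisting cochains, then
\begin{equation}\label{eq:mc}
D_ax+x^2=0.
\end{equation}
In particular, if $x\in F^w\g^1$, then $Dx_w=0$.

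For $b\in\g^0$, let $g(b)$ be the coalgebra automorphism of $M$ with the same components as $1+b$ in setting (A), and the algebra automorphism that agrees with $1+b$ on $V$ in setting (E). These automorphisms form the \emph{gauge group} $G$. Let $F^jG$ be the subgroup of those with $b\in F^j\g^0$. For such $b$,
\begin{equation}\label{eq:gb}
g(b)=1+b+b',
\end{equation}
where $b'$ collects the terms in which $b$ is applied at least twice. Thus $b'$ has weights at least $2j$, and $b'_{2j}$ depends only on $b_j$.

The group $G$ acts on cochains by conjugation. It acts on twisting cochains by $d+g\cdot a=g(d+a)g^{-1}$, and this action preserves congruences modulo $F^w$. Twisting cochains in the same orbit are called \emph{equivalent}. In setting (A) this means that they are related by a strictly unital isomorphism of $dA_\infty$-algebras with $f_{01}=\mathrm{id}$, which is in particular an $E_2$-equivalence. Our necessary conditions in setting (A) always refer to this notion of equivalence.

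\section{Uniqueness of derived $A_\infty$-structures}\label{sec:unique}

Everything in this section holds in both settings.

\subsection{Perturbing a twisting cochain}

For a cocycle $u\in\g^0_j$, put
\[
\zeta(u)=(g(-u)\cdot0)_{2j}\in\g^1_{2j}.
\]

\begin{lem}\label{lem:perturb}
Let $a$ be a twisting cochain and let $b\in F^j\g^0$ satisfy $D_ab\in F^w\g^1$, where $2j\ge w$. Then
\[
g(-b)\cdot a\equiv
\begin{cases}
a+(D_ab)_w&\text{if }2j>w,\\
a+(D_ab)_w+\zeta(b_j)&\text{if }2j=w
\end{cases}
\pmod{F^{w+1}}.
\]
In particular, $g(-b)\cdot a\equiv a+Db_w$ modulo $F^{w+1}$ for every $b\in F^w\g^0$.
\end{lem}

\begin{proof}
Write $g=g(-b)=1-b+b'$ as in~\eqref{eq:gb}. Then
\[
g\cdot a-a=-[d+a,g]\,g^{-1}=\big(D_ab-[d+a,b']\big)g^{-1}.
\]
This lies in $F^w$, and its component of weight $w$ is $(D_ab)_w-[d,b'_w]$. If $2j>w$, then $b'_w=0$. If $2j=w$, then $Db_j=(D_ab)_j=0$, and the same formula for $a=0$ and $b=b_j$ gives $\zeta(b_j)=-[d,b'_w]$.
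\end{proof}

By~\eqref{eq:mc}, $\zeta(u)$ is a cocycle. In setting (A), projecting $[d,b'_{2j}]$ to $sA$ shows that $\zeta(u)$ is the cup square $\mu(u\otimes u)$, up to sign.

\begin{lem}\label{lem:sq}
The rule $[x]\mapsto[x^2]$ defines a map $\Sq\colon\cH^1_w\to\cH^2_{2w}$, the \emph{Gerstenhaber square}. If $x\in F^w\g^1$ and $Dx+x^2\in F^{2w+1}$, then $\Sq[x_w]=0$.
\end{lem}

\begin{proof}
For a cocycle $x$ we have $D(x^2)=[Dx,x]=0$. Under the hypothesis of the second claim, the component of weight $2w$ reads $x_w^2=-Dx_{2w}$. Applied to the twisting cochain $g(-b)\cdot0$ with $b\in\g^0_w$, this shows that $(Db)^2$ is a coboundary. Hence so is $(x+Db)^2-x^2=(Db)^2-D[x,b]$ for a cocycle $x\in\g^1_w$, and $\Sq$ is well defined.
\end{proof}

\subsection{An exact criterion}

\begin{ddd}
Let $a$ be a twisting cochain and $n\ge0$. We say that $a$ is \emph{$n$-determined} if it is equivalent to every twisting cochain congruent to it modulo $F^{n+1}$. We put
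\begin{align*}
G_w(a)&=\{g\in G\mid g\cdot a\equiv a\bmod F^w\},\\
Z_w(a)&=\{[(a'-a)_w]\mid a'\text{ a twisting cochain},\ a'\equiv a\bmod F^w\}\subseteq\cH^1_w,\\
B_w(a)&=\{[(g\cdot a-a)_w]\mid g\in G_w(a)\}\subseteq Z_w(a).
\end{align*}
The $G_w(a)$ form a decreasing chain of subgroups, with $F^wG\subseteq G_w(a)$. We call $a$ \emph{complete} if every nested sequence of cosets $g_1G_1(a)\supseteq g_2G_2(a)\supseteq\cdots$ has nonempty intersection.
\end{ddd}

\begin{theorem}\label{th:exact}
Let $a$ be a twisting cochain and $n\ge0$.
\begin{enumerate}
\item The cochain $a$ is $n$-determined if and only if it is complete and $Z_w(a)=B_w(a)$ for all $w>n$.
\item Suppose that, for all $w>n$, each class in $Z_w(a)$ equals $[(h\cdot a-a)_w]$ for some $h\in G_w(a)\cap F^{\lceil w/2\rceil}G$. Then $a$ is $n$-determined.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $Z_w(a)=B_w(a)$ for $w>n$, and let $a'\equiv a$ modulo $F^{n+1}$. Starting with $g_{n+1}=1$, we construct $g_w\in G$ with $g_w\cdot a\equiv a'$ modulo $F^w$. Given $g_w$, the twisting cochain $a''=g_w^{-1}\cdot a'$ is congruent to $a$ modulo $F^w$. Choose $h\in G_w(a)$ with $[(h\cdot a-a)_w]=[(a''-a)_w]$. By Lemma~\ref{lem:perturb} there is $h'\in F^wG$ with $h'h\cdot a\equiv a''$ modulo $F^{w+1}$. Put $g_{w+1}=g_wh'h$, which lies in $g_wG_w(a)$.

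If $a$ is complete, choose $g$ in all the cosets $g_wG_w(a)$. Then $g\cdot a\equiv a'$ modulo every $F^w$, so $g\cdot a=a'$. In the situation of (2) we can arrange that $h'h\in F^{\lceil w/2\rceil}G$. Then the $g_w$ converge weight by weight to some $g\in G$, and again $g\cdot a=a'$.

Conversely, let $a$ be $n$-determined and $w>n$. Any twisting cochain $a'\equiv a$ modulo $F^w$ equals $g\cdot a$ for some $g$, and this $g$ lies in $G_w(a)$. So $Z_w(a)=B_w(a)$. Now consider nested cosets $g_wG_w(a)$. After a left translation we may assume that $g_{n+1}=1$. Since $g_{w+1}\cdot a\equiv g_w\cdot a$ modulo $F^w$, the $g_w\cdot a$ converge to a twisting cochain $a'$, and $a'\equiv a$ modulo $F^{n+1}$. Thus $a'=g\cdot a$ for some $g$. As $g\cdot a\equiv g_w\cdot a$ modulo $F^w$, this $g$ lies in every coset.
\end{proof}

The following consequence involves only finitely many equations in each weight.

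\begin{ccc}\label{cor:test}
Suppose that for every $w>n$ and every $x\in F^w\g^1$ with $D_ax+x^2\in F^{2w+1}$ there is $b\in F^{\lceil w/2\rceil}\g^0$ such that $D_ab\in F^w$ and
\[
[x_w]=[(D_ab)_w+\zeta(b_{w/2})],
\]
where the last term is omitted for odd $w$. Then $a$ is $n$-determined.
\end{ccc}

\begin{proof}
By~\eqref{eq:mc} and Lemma~\ref{lem:perturb}, Theorem~\ref{th:exact}(2) applies with $h=g(-b)$.
\end{proof}

\subsection{The trivial structure}

We abbreviate $Z_w(0)$ and $B_w(0)$ to $Z_w$ and $B_w$. Thus a class $[x]\in\hh^{w+2,-w}$ lies in $Z_w$ exactly when the equations
\[
Da_j+\sum_{p+q=j}a_pa_q=0
\]
have a solution with $a_w=x$ and $a_j=0$ for $j<w$.

\begin{theorem}\label{th:main}
Let $k$ be any commutative ring. In either setting, $\Sq(Z_w)=0$ and $wB_w=0$ for all $w\ge1$. Moreover, the following hold.
\begin{enumerate}
\item Every twisting cochain is equivalent to $0$ if and only if $0$ is complete and $Z_w=B_w$ for all $w\ge1$.
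\item Suppose that $\hh^{w+2,-w}$ has no $w$-torsion, for each $w\geq1$. Then every twisting cochain is equivalent to $0$ if and only if $Z_w=0$ for all $w\ge1$. The ``if'' part needs no hypothesis on torsion.
\item Suppose that, for each $w\geq1$, every class $x\in\hh^{w+2,-w}$ with $\Sq(x)=0$ is either zero or of the form $[\zeta(u)]$ for a cocycle $u\in\g^0_{w/2}$. Then every twisting cochain is equivalent to $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sq} gives $\Sq(Z_w)=0$. Let $\Delta$ be the operator on $M$ that multiplies by $-j$ in vertical degree $j$. It is a cochain of weight $0$. It commutes with $d$, and $[\Delta,c]=wc$ for any operator $c$ of weight $w$. Let $g\in G_w(0)$ and $x=g\cdot0\in F^w\g^1$. We have $g\Delta g^{-1}=\Delta+b$ for some $b\in\g^0$. Conjugating $[\Delta,d]=0$ by $g$ gives
\[
0=[\Delta+b,d+x]=[\Delta,x]-Db+[b,x].
\]
The last term lies in $F^{w+1}$, so $wx_w=Db_w$. This proves that $wB_w=0$.

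Part (1) is Theorem~\ref{th:exact}(1) for $a=0$ and $n=0$. In (2), the hypothesis gives $B_w=0$, so the ``only if'' part follows from (1). The ``if'' part is Theorem~\ref{th:exact}(2) with $h=1$. Part (3) follows from Lemma~\ref{lem:sq} and Corollary~\ref{cor:test}, with $b=0$ or $b=u$.
\end{proof}

In setting (A), part (3) contains~\cite[Theorem 3.7]{RW11} and removes its restriction on $2$-torsion.

\begin{ex}
The sets $B_w$ need not be zero. Let $A=\mathbb F_2[x,y]/(x^2,y^2)$ over $\mathbb F_2$, in horizontal degree $0$, with $|x|=0$ and $|y|=1$. Its Hochschild cohomology is the polynomial ring $A[\xi_x,\xi_y]$, with $\xi_x\in\hh^{1,0}$ and $\xi_y\in\hh^{1,-1}$. For $u=\xi_x\xi_y\in\cH^0_1$, the class of $\zeta(u)$ is $\xi_x^2\xi_y^2$, a nonzero element of $B_2$.
\end{ex}

The vanishing hypothesis itself has an exact meaning.

\begin{ppp}\label{prop:dual}
The following are equivalent.
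\begin{enumerate}
\item $\hh^{w+2,-w}=0$ for all $w\ge1$.
\item For every commutative $k$-algebra $k'$ that is finitely generated and projective as a module, all twisting cochains of $M\otimes k'$ over $k'$ are equivalent to $0$.
\item The same holds for $k'=k[\varepsilon]/(\varepsilon^2)$.
\end{enumerate}
\end{ppp}

\begin{proof}
For such $k'$ the complex of cochains of $M\otimes k'$ is $\g\otimes k'$, with cohomology $\cH^i_w\otimes k'$. So (1) implies (2) by Theorem~\ref{th:main}(3), and (2) implies (3). Assume (3), and let $x\in\g^1_w$ be a cocycle. Then $\varepsilon x$ is a twisting cochain, so $\varepsilon x=g\cdot0$ for some $g$. The reduction $g_0\in G$ of $g$ modulo $\varepsilon$ fixes $0$, and $gg_0^{-1}=1+\varepsilon b$ with $b\in\g^0$. Hence $\varepsilon x=(1+\varepsilon b)\cdot0=-\varepsilon Db$, and $[x]=0$.
\end{proof}

\section{Free resolutions and intrinsic formality}\label{sec:formality}

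We now work in setting (E). We first show that the single resolution $E$ accounts for all dgas with homology $H$. This adapts the filtered models of~\cite{HS79} to associative algebras over a ring.

\subsection{Classification of dgas}

Write $d_a=\partial+a$, and let $E_a$ be the dga $(E,d_a)$, graded by total degree. Let $E_{\le p}$ be the part of $E$ of horizontal degree at most $p$. It is contained in the subalgebra $E^{(p)}=T(V_0\oplus\dots\oplus V_p)$. Note that $a$ lowers horizontal degree by at least $2$, so $d_a=\partial$ on $E_{\le1}$. All elements below are homogeneous for the total degree.

\begin{lem}\label{lem:acyclic}
Let $p\ge1$, and suppose that $d_a$ is defined and squares to zero on $E^{(p)}$. Then every $d_a$-cycle $z\in E_{\le p-1}$ has the form $e+d_ay$ with $e\in E_0$ and $y\in E_{\le p}$. If $\rho(e)=0$, we can take $e=0$.
\end{lem}

\begin{proof}
The top horizontal component of $z$ is a $\partial$-cycle. If it has positive horizontal degree, it equals $\partial y'$ for some $y'$, and we pass to $z-d_ay'$. Repeating this brings $z$ into $E_0$, where the kernel of $\rho$ is $\partial E_1=d_aE_1$.
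\end{proof}

In the same way, if $d_ay\in E_0$, then we can change $y$ by a boundary so that it lies in $E_{\le1}$. Hence $H^*(E_a)=E_0/\partial E_1=H$ for every twisting cochain $a$. A \emph{marked} dga is a dga together with an algebra isomorphism from its homology to $H$. Quasi-isomorphisms of marked dgas are required to respect the markings.

\begin{ppp}\label{prop:classify}
The assignment $a\mapsto E_a$ is a bijection from equivalence classes of twisting cochains to quasi-isomorphism classes of marked dgas.
\end{ppp}

\begin{proof}
Elements of $G$ are the identity on $E_0$, so the map is well defined.

For surjectivity, let $C$ be a marked dga. We define $d_a$ and a dga map $\varphi\colon E_a\to C$ on a basis of each $V_p$ in turn. For $v\in V_0$, let $\varphi(v)$ be a cycle representing $\rho(v)$. For $v\in V_1$, let $\varphi(v)$ bound $\varphi(\partial v)$. Now let $v\in V_{p+1}$ with $p\ge1$. The element $d_a\partial v$ is a cycle in $E_{\le p-2}$ whose image in $C$ is a boundary. By Lemma~\ref{lem:acyclic} it equals $d_ay$ for some $y\in E_{\le p-1}$, where $y=0$ if $p=1$. Choose $e\in E_0$ with $\rho(e)=[\varphi(\partial v-y)]$. Put $d_av=\partial v-y-e$, and let $\varphi(v)$ bound $\varphi(d_av)$. This defines a twisting cochain $a$, and $\varphi$ is a marked quasi-isomorphism.

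For injectivity, suppose that $E_a$ and $E_{a'}$ are quasi-isomorphic as marked dgas. In the model category of dgas over $k$~\cite{SS00} all objects are fibrant, and $E_a$ is cofibrant because it is built by freely attaching $V_0,V_1,\dots$. So there is a marked dga map $\psi\colon E_a\to E_{a'}$. We construct $g\in G$ and a map $h$ of degree $-1$ with
\begin{gather}
h(xy)=h(x)\psi(y)+(-1)^{|x|}g(x)h(y),\label{eq:h}\\
d_{a'}g=gd_a,\qquad g-\psi=d_{a'}h+hd_a.\label{eq:gh}
\end{gather}
We define $g$ and $h$ on generators and extend $h$ by~\eqref{eq:h}. The equations~\eqref{eq:gh} then hold on $E^{(p)}$ as soon as they hold on its generators.

For $v\in V_0$, put $g(v)=v$ and let $h(v)$ bound $v-\psi(v)$. For $v\in V_{p+1}$ with $p\geq0$, the element
\[
z=g(d_av)-d_{a'}v=d_{a'}(\psi v+hd_av-v)
\]
is a boundary lying in $E_{\le p-1}$. By Lemma~\ref{lem:acyclic}, $z=d_{a'}y$ with $y\in E_{\le p}$, where $y=0$ if $p=0$. So $v+y-\psi v-hd_av$ is a cycle, and we write it as $e+d_{a'}h(v)$ with $e\in E_0$. Then $g(v)=v+y-e$ satisfies~\eqref{eq:gh} on $v$. The resulting $g$ lies in $G$, and $g\cdot a=a'$.
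\end{proof}

Any two markings of the dga $H$ differ by an automorphism of that dga. So $H$ is intrinsically formal if and only if every twisting cochain is equivalent to $0$.

\subsection{Integrating cocycles}

A cocycle $u\in\g^0_w$ is \emph{integrable} if there is $g\in F^wG$ with $g\cdot0=0$ and $g_w=u$. The next lemma shows that intrinsic formality forces integrability. The product $*$ in its proof is a version of the deformation formula of Coll, Gerstenhaber and Giaquinto~\cite{CGG89}.

\begin{lem}\label{lem:integrate}
Coboundaries in $\g^0_w$ are integrable. If $H$ is intrinsically formal and $w$ is invertible in $k$, then all cocycles in $\g^0_w$ are integrable.
\end{lem}

\begin{proof}
Let $c\in\g^{-1}_w$. By induction on the horizontal degree of $v\in V$, put $h(v)=c(v)$ and $g(v)=v+\partial c(v)+h(\partial v)$, extending $h$ by~\eqref{eq:h} with $\psi=1$. Inductively, $g-1=\partial h+h\partial$ and $g$ commutes with $\partial$. So $g$ integrates $Dc$.

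Now let $w$ be invertible and let $u\in\g^0_w$ be a cocycle. Put $P=1+u$. For $\lambda\in\mathbb Z[1/w]$ the coefficients $\binom\lambda i$ lie in $\mathbb Z[1/w]$, and $u$ is locally nilpotent. So $P^\lambda=\sum_i\binom\lambda iu^i$ is defined. As $u$ is a derivation,
\[
P^\lambda(xy)=\sum_i\binom\lambda i u^i(x)\,P^{\lambda-i}(y).
\]
For $x$ of vertical degree $j$, put $\lambda(x)=j/w$ and
\[
x*y=x\,P^{\lambda(x)}(y).
\]
Since $\lambda(ux)=\lambda(x)-1$, both $(x*y)*z$ and $x*(y*z)$ are equal to
\[
\sum_i\binom{\lambda(x)}{i}\,x\,u^i(y)\,P^{\lambda(x)+\lambda(y)-i}(z).
\]
So $*$ is associative. It has unit $1$, and $\partial$ is a derivation for it. Moreover,
\[
P(x*y)=x\,P^{\lambda(x)+1}(y)+u(x)\,P^{\lambda(x)}(y)=P(x)*P(y).
\]
Let $\Phi\colon E\to(E,*)$ be the algebra map that is the identity on $V$. It is the identity plus terms of positive weight, so it is bijective. Hence $\Phi^{-1}\partial\Phi=\partial+a$ for a twisting cochain $a$. The automorphism $g'=\Phi^{-1}P\Phi$ lies in $F^wG$, fixes $a$, and has $g'_w=u$. If $H$ is intrinsically formal, then $f\cdot a=0$ for some $f\in G$, and $fg'f^{-1}$ integrates $u$.
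\end{proof}

\begin{theorem}\label{th:formality}
Let $H$ be a graded algebra over any commutative ring $k$.
\begin{enumerate}
\item The algebra $H$ is intrinsically formal if and only if $0$ is complete and $Z_w=B_w$ for all $w\ge1$.
\item Suppose that one of the following holds:
\begin{itemize}
\item $\hh^{w+2,-w}(H)$ has no $w$-torsion, for each $w\ge1$;
\item $\hh^{w+1,-w}(H)=0$ for each $w\geq1$ that is not invertible in $k$.
\end{itemize}
Then $H$ is intrinsically formal if and only if $Z_w=0$ for all $w\geq1$.
\item If the condition of Theorem~\ref{th:main}(3) holds, then $H$ is intrinsically formal. In particular this is so if $\Sq(x)\ne0$ for all nonzero $x\in\hh^{w+2,-w}(H)$ and all $w\ge1$.
\item We have $\hh^{w+2,-w}(H)=0$ for all $w\ge1$ if and only if $H[\varepsilon]/(\varepsilon^2)$ is intrinsically formal over $k[\varepsilon]/(\varepsilon^2)$.
\end{enumerate}
\end{theorem}

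\begin{proof}
By Proposition~\ref{prop:classify}, Theorem~\ref{th:main} and Proposition~\ref{prop:dual}, it remains to show that $B_w=0$ when $H$ is intrinsically formal and satisfies the second hypothesis in (2). In that case all cocycles in every $\g^0_j$ are integrable, by Lemma~\ref{lem:integrate}.

Let $g\in G_w(0)\cap F^jG$ with $j<w$. By Lemma~\ref{lem:perturb}, $g_j$ is a cocycle. Let $f$ integrate it. Then $gf^{-1}\in F^{j+1}G$ and $gf^{-1}\cdot0=g\cdot0$. So in computing $B_w$ we may assume that $g\in F^wG$. But then $(g\cdot0)_w=-Dg_w$ is a coboundary.
\end{proof}

\section{Universal Massey products}\label{sec:massey}

Let $r\ge1$. If $a\in F^r\g^1$ is a twisting cochain, we call $[a_r]\in\hh^{r+2,-r}$ its \emph{universal Massey product of weight $r$}. For $r=1$ this plays the role of the classes studied in~\cite{Sag10,Mur21}. If $H$ is concentrated in degrees divisible by $r$, we can choose $V$ in vertical degrees divisible by $r$. Then $\g_w=0$ unless $r$ divides $w$, and by Lemma~\ref{lem:perturb} and Proposition~\ref{prop:classify} every marked dga has a well-defined universal Massey product of weight $r$.

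\begin{theorem}\label{th:massey}
In either setting, let $a\in F^r\g^1$ be a twisting cochain and $\gamma=[a_r]$. Suppose that, for all $w>r$, each $x\in\hh^{w+2,-w}$ with $[\gamma,x]=0$ is represented by
\[
0\ \text{ if }w<2r,\qquad
[a_r,u]+\zeta(u)\ \text{ if }w=2r,\qquad
[a_r,u]\ \text{ if }w>2r,
\]
for some cocycle $u\in\g^0_{w-r}$. Then every twisting cochain $a'\in F^r\g^1$ with $[a'_r]=\gamma$ is equivalent to $a$. In setting (E), the dgas $E_a$ and $E_{a'}$ are therefore quasi-isomorphic.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:perturb} we may assume that $a'_r=a_r$, so it suffices to show that $a$ is $r$-determined. Let $w>r$ and let $x\in F^w\g^1$ satisfy $D_ax+x^2\in F^{2w+1}$. Since $w+r<2w$, the component of weight $w+r$ reads $Dx_{w+r}+[a_r,x_w]=0$. So $\gamma$ has zero bracket with the class of $x_w$. Take $b=0$ if $w<2r$, and $b=u$ otherwise. In the second case $b$ has weight $w-r\ge w/2$, and $D_ab=[a,u]$ lies in $F^w$ with leading term $[a_r,u]$. Now Corollary~\ref{cor:test} applies.
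\end{proof}

\begin{rrr}
Let $k$ be a field and let $H$ be concentrated in degrees divisible by $r$. In setting (A) with $A=H$, the hypothesis is the vanishing of the Hochschild--Massey cohomology of $(H,\gamma)$ in bidegrees $(w+2,-w)$ for $w>r$. So we recover~\cite[Theorem B]{JM22}.

Corollary~\ref{cor:test} also allows one to use higher differentials. Consider the spectral sequence of $(\g,D_a)$ filtered by weight. For $a$ to be $n$-determined it suffices that, for each $w>n$, the term of degree $1$ and weight $w$ vanishes once we have taken all differentials that raise weight by less than $w/2$.
\end{rrr}

\section{Algebras with prescribed obstructions}\label{sec:quadrics}

Let $X=k^m$ and $Y=k^l$, and let $q\colon X\to Y$ be given by $l$ quadratic forms. We construct $H_q$ in two steps. First we find an algebra $\Lambda$ whose differentials correspond to the zeros of $q$. Then we tensor with an exterior algebra, which turns these differentials into triple products.

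\subsection{The algebra $\Lambda$}

We use an auxiliary grading, called \emph{level}. Choose a bilinear map $\beta\colon X\times X\to Y$ with $\beta(v,v)=q(v)$. Let $R=k\oplus X\oplus Y$ be the graded algebra, in levels $0$, $1$ and $2$, whose product on $X$ is $\beta$. Define
\[
\Lambda=k\oplus k\sigma\oplus t(X)\oplus p(R)\oplus z(R).
\]
Here $\sigma$ has level $4$, and $t(X)$ is a copy of $X$ in level $5$. The summands $p(R)$ and $z(R)$ are copies of $R$ in levels $8,9,10$ and $12,13,14$. We put
\[
\sigma\cdot p(r)=z(r),\qquad p(r)\cdot t(x)=z(rx)\qquad(r\in R,\ x\in X),
\]
and let all other products of summands of positive level be zero. Triple products of elements of positive level vanish, so $\Lambda$ is associative.

For $v\in X$, let $\theta_v$ act as left multiplication by $v$ on $p(R)$ and on $z(R)$, and as zero on the other summands.

\begin{lem}\label{lem:der}
The graded derivations of $\Lambda$ that raise level by one are exactly the $\theta_v$. We have $\theta_v^2=0$ if and only if $q(v)=0$.
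\end{lem}

\begin{proof}
The multiplication table shows that $\theta_v$ is a derivation. Its square is left multiplication by $q(v)$ on $p(R)$ and $z(R)$, which gives the second claim.

Let $\theta$ be a derivation raising level by one. As $\Lambda$ is zero in levels $6$, $11$ and $15$, we have
\[
\theta\sigma=t(x_0),\qquad\theta t(x)=0,\qquad\theta p(r)=p(\alpha r),\qquad\theta z(r)=z(\alpha'r)
\]
for some $x_0\in X$ and linear maps $\alpha,\alpha'\colon R\to R$ raising level by one. Applying $\theta$ to $p(1)\sigma=0$ gives $z(x_0)=0$, so $x_0=0$. Applying it to $\sigma p(r)=z(r)$ gives $\alpha'=\alpha$. Applying it to $p(1)t(x)=z(x)$ gives $\alpha(x)=\alpha(1)x$. Since $\alpha(Y)=0$, we conclude that $\theta=\theta_v$ for $v=\alpha(1)$.
\end{proof}

\subsection{The algebra $H_q$}

Give the elements of $\Lambda$ of level $c$ the degree $29c$, and form the graded tensor product
\[
H=H_q=\Lambda\otimes k[y]/(y^2),\qquad|y|=15.
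\]
It is free of rank $6m+4l+8$, and its augmentation ideal $\overline H$ lies in degrees at least $15$.

For $E$ we take the cobar construction on the bar construction of $\overline H$, where a bar word of length $n$ is a generator of horizontal degree $n-1$. Then $\Der(E,H)$ is the normalized Hochschild complex of $H$ in positive arities. A Hochschild cochain with values in $\overline H$ induces a coderivation of the bar construction, and hence a derivation of $E$. This map respects differentials and sends the composition square $f\circ f$ of an odd cochain to the square of the derivation. Cochains of positive arity with values in $k$ have negative total degree. So for $i\geq0$ the groups $\cH^i_w$ and the map $\Sq$ can be computed in the ordinary Hochschild complex of $H$.

\begin{lem}\label{lem:compute}
We have $\cH^1_w=0$ for $w\ge2$ and $\cH^2_w=0$ for $w\ge3$. There is an isomorphism $\cH^1_1\cong X$ under which $\Sq(v)=0$ if and only if $q(v)=0$.
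\end{lem}

\begin{proof}
We regard cochains as maps $(s\overline H)^{\otimes n}\to sH$. The element $\eta=sy$ has even degree. For a cochain $f$ of arity $i+j$ and $a_1,\dots,a_i\in s\overline\Lambda$, put
\[
f^{(j)}(a_1,\dots,a_i)=\sum_{j_0+\dots+j_i=j}f(\eta^{\otimes j_0},a_1,\eta^{\otimes j_1},\dots,a_i,\eta^{\otimes j_i}).
\]
This is restriction along the shuffle map from the tensor product of the normalized bar resolutions of $\Lambda$ and $k[y]/(y^2)$ to that of $H$. The shuffle map is a homotopy equivalence of bimodule resolutions; see~\cite[Chapter X]{Mac63}. The differential in the $j$-direction is the graded commutator with $y$, which is zero on $H$. So $f\mapsto(f^{(j)})_j$ induces an isomorphism
\[
\hh^{n,-w}(H)\cong\bigoplus_{i+j=n}\hh^{i,15j-w}(\Lambda,\Lambda\oplus\Lambda y).
\]

Consider a nonzero map $\overline\Lambda^{\otimes i}\to\Lambda y^e$, with $e\in\{0,1\}$, that raises level by $c$. Then $c\le14-4i$. In the summand with index $j$ it has weight $w=15j-29c-15e$, so its total degree $\tau=n-w$ is
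\[
\tau=i+c+e+14\delta,\qquad\text{where }\delta=2c+e-j.
\]
If $\delta\le-1$, then $\tau\le1-3i\le1$. If $\delta\ge1$, then $c\ge0$ because $j\ge0$, and so $\tau\ge14$. The groups $\cH^1_w$ and $\cH^2_w$ have $\tau=2$ and $\tau=3$. For them we therefore have $\delta=0$, and hence
\[
c=w,\qquad j=2w+e,\qquad i=\tau-w-e.
\]
Terms with $i=0$ vanish, since $\Lambda$ is zero in levels $1$, $2$ and $3$. For the same reason there are no inner derivations of level $1$ or $2$. For $\tau=2$ and $w\geq1$, only $(w,e,i,j)=(1,0,1,2)$ remains. For $\tau=3$ and $w\ge2$, only $(2,0,1,4)$ remains. This proves the vanishing statements. It also shows that $f\mapsto f^{(2)}$ identifies $\cH^1_1$ with the derivations of $\Lambda$ of level $1$, and that $f\mapsto f^{(4)}$ identifies $\cH^2_2$ with those of level $2$.

Finally, let $f$ be a cocycle of arity $3$ and weight $1$. We have $f(\eta,\eta,\eta)=0$ because $H^{44}=0$. Also $f^{(2)}$ takes values in $s\overline\Lambda$, for degree reasons. So in $(f\circ f)^{(4)}(a)$ the only nonzero terms are those in which the inner copy of $f$ has $a$ among its arguments. No signs occur as $\eta$ is even, and we get
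\[
(f\circ f)^{(4)}(a)=f^{(2)}\big(f^{(2)}(a)\big).
\]
The last claim now follows from Lemma~\ref{lem:der}.
\end{proof}

\begin{theorem}\label{th:quadrics}
Let $k$ be any commutative ring. The universal Massey product of weight $1$ is a bijection from quasi-isomorphism classes of marked dgas with homology $H_q$ to
\[
\{v\in k^m\mid q(v)=0\}\subseteq k^m\cong\hh^{3,-1}(H_q).
\]
In particular, $H_q$ is intrinsically formal if and only if $0$ is the only zero of $q$.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:classify} and Lemma~\ref{lem:compute}. The class $[a_1]$ is invariant under equivalence by Lemma~\ref{lem:perturb}, and $\Sq[a_1]=0$ by Lemma~\ref{lem:sq}. Since $\cH^1_w=0$ for $w\ge2$, Theorem~\ref{th:massey} shows that $[a_1]$ determines $a$ up to equivalence.

Conversely, let $a_1$ be a cocycle with $\Sq[a_1]=0$, and choose $a_2$ with $Da_2=-a_1^2$. Suppose that $w\geq3$ and that $a=a_1+\dots+a_{w-1}$ satisfies $\omega=(d+a)^2\in F^w\g^2$. Since $[d+a,\omega]=0$, the component $\omega_w$ is a cocycle. As $\cH^2_w=0$, we can choose $a_w$ with $Da_w=-\omega_w$. Continuing in this way gives a twisting cochain.
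\end{proof}

\begin{ex}
Take $q(v)=v^2$ over a nonzero reduced ring $k$, for instance a field or $\mathbb Z$. Then $H_q$ is intrinsically formal of rank $18$, but $\hh^{3,-1}(H_q)\cong k$. So the criteria of~\cite{Kad88} and~\cite[Theorem 4.4]{RW11} are not necessary. Neither is that of~\cite[Theorem 3.7]{RW11}, since Lemma~\ref{lem:compute} and Theorem~\ref{th:main}(3) apply equally in setting (A) with $A=H_q$.

For $q(v_1,v_2)=v_1^2+v_2^2$, the algebra $H_q$ is intrinsically formal over $\mathbb R$, while its complexification is not intrinsically formal over $\mathbb C$.
\end{ex}

\begin{ccc}\label{cor:undecidable}
Suppose that an algorithm decides, from its structure constants, whether a finite-dimensional graded $\mathbb Q$-algebra $H$ with $H^0=\mathbb Q$ and $\overline H$ in degrees at least $2$ is intrinsically formal. Then there is an algorithm that decides whether a polynomial with integer coefficients has a rational zero.
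\end{ccc}

\begin{proof}
Let $S$ be a projective variety over $\mathbb Q$, given by homogeneous equations. After multiplying by monomials, we may assume that they all have the same degree $2n$. The Veronese embedding of degree $n$ then presents $S$ explicitly as the zero locus of a system $q$ of quadrics. By Theorem~\ref{th:quadrics}, $S(\mathbb Q)$ is empty if and only if $H_q$ is intrinsically formal. So we can decide whether a projective variety has a rational point. By~\cite[Theorem 1.1(i)]{Poo09}, which over $\mathbb Q$ goes back to R.~Robinson, we can then decide this for an arbitrary variety.
\end{proof}

The main theorem of the preprint~\cite{OAI26} states that no algorithm decides whether a polynomial with integer coefficients has a rational zero. By Corollary~\ref{cor:undecidable}, it implies that intrinsic formality over $\mathbb Q$ is undecidable. None of the numbered results above depends on that preprint.

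\begin{thebibliography}{99}

\bibitem{CGG89} V.~Coll, M.~Gerstenhaber and A.~Giaquinto, \emph{An explicit deformation formula with noncommuting derivations}, Ring theory 1989, Israel Math. Conf. Proc. 1 (1989), 396--403.

\bibitem{Emp24} C.~Emprin, \emph{Kaledin classes and formality criteria}, arXiv:2404.17529.

\bibitem{Emp26} C.~Emprin, \emph{Formality transmission}, arXiv:2610.39767.

\bibitem{Ger64} M.~Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. (2) 79 (1964), 59--103.

\bibitem{GS86} M.~Gerstenhaber and S.~D.~Schack, \emph{Relative Hochschild cohomology, rigid algebras, and the Bockstein}, J. Pure Appl. Algebra 43 (1986), 53--74.

\bibitem{HS79} S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. 32 (1979), 233--279.

\bibitem{JM22} G.~Jasso and F.~Muro, \emph{The derived Auslander--Iyama correspondence}, with an appendix by B.~Keller, arXiv:2208.14413.

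\bibitem{Kad88} T.~Kadeishvili, \emph{The structure of the $A(\infty)$-algebra, and the Hochschild and Harrison cohomologies}, Trudy Tbiliss. Mat. Inst. Razmadze 91 (1988), 19--27.

\bibitem{Kal07} D.~Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J. 7 (2007), 643--652.

\bibitem{LRW13} M.~Livernet, C.~Roitzheim and S.~Whitehouse, \emph{Derived $A_\infty$-algebras in an operadic context}, Algebr. Geom. Topol. 13 (2013), 409--440.

\bibitem{Lun10} V.~Lunts, \emph{Formality of DG algebras (after Kaledin)}, J. Algebra 323 (2010), 878--898.

\bibitem{Mac63} S.~Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem{MM23} J.~Maes and F.~Muro, \emph{Derived homotopy algebras}, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023).

\bibitem{Mur21} F.~Muro, \emph{Derived universal Massey products}, arXiv:2109.01421.

\bibitem{OAI26} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, September 2026, \texttt{github.com/openai/math}.

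\bibitem{Poo09} B.~Poonen, \emph{Existence of rational points on smooth projective varieties}, J. Eur. Math. Soc. 11 (2009), 529--543.

\bibitem{RW11} C.~Roitzheim and S.~Whitehouse, \emph{Uniqueness of $A_\infty$-structures and Hochschild cohomology}, Algebr. Geom. Topol. 11 (2011), 107--143.

\bibitem{Sag10} S.~Sagave, \emph{DG-algebras and derived $A_\infty$-algebras}, J. Reine Angew. Math. 639 (2010), 73--105.

\bibitem{SS12} M.~Schlessinger and J.~Stasheff, \emph{Deformation theory and rational homotopy type}, arXiv:1211.1647.

\bibitem{SS00} S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. (3) 80 (2000), 491--511.

\end{thebibliography}

\end{document}
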